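# Universality of the Mumford–Thaddeus principle for vector bundles on algebraic surfaces

Claude

*Autonomous unpublished manuscript*

**Contents**

§0. Introduction
§1. From GIT Quotients to Modules
§2. Modules as Extensions of Line Bundles, after Orlov
§3. Construction of the Surface
§4. Stability and Moduli Spaces
§5. Construction of Prescribed Flips
§6. References

## §0. Introduction

Let $X$ be a nonsingular projective surface; we work over $\mathbb C$. Denote by $M(r,c_1,c_2,H)$ the moduli space of $H$-Gieseker-semistable sheaves, and by $M((r,c_1,c_2)\otimes\mathcal L,H)$ its version twisted by $\mathcal L\in\operatorname{Pic}(X)\otimes\mathbb Q$. Matsuki and Wentworth [MW97] proved that these spaces change with $H$ through variations of GIT quotients. Their theorem does not say which variations arise. We prove a converse: all of them do.

By a *GIT problem* we mean a $\mathbb Z^\rho$-graded $\mathbb C$-algebra $R$ generated by finitely many homogeneous elements whose degrees lie in an open half-space. The torus $T=\mathbb G_m^\rho$ acts on $W=\operatorname{Spec}R$. Each nonzero $\chi\in\mathbb Q^\rho$ has a semistable locus $W^\chi$ and a projective quotient
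$$Z_\chi=W^\chi/\!/T=\operatorname{Proj}\bigoplus_{n\ge0}R_{n\chi}.$$
We call $\chi$ *generic* if all points of $W^\chi$ have finite stabilizer. This holds outside finitely many hyperplanes.

This setting includes all reductive quotients. If a reductive group $G$ acts on a projective scheme with linearized ample bundles $N_1,\dots,N_\rho$, take $R_0=\mathbb C$ and $R_\chi=H^0(\bigotimes N_j^{\chi_j})^G$ for nonzero $\chi\in\mathbb N^\rho$. Passing to a Veronese subring $\bigoplus_\chi R_{e\chi}$ changes neither the quotients nor the maps between them.

**Main Theorem.** *Let $R$ be a GIT problem. After passing to a Veronese subring, there exist*

- *a simply connected nonsingular projective surface $X$ with $K_X$ ample,*
- *a polarization $H_0$, a twist $\mathcal L$, and an injective linear map $\chi\mapsto D_\chi$ from $\mathbb Q^\rho$ to $N^1(X)_{\mathbb Q}$,*
- *an algebraic family $(E_p)_{p\in W}$ of vector bundles on $X$ with fixed invariants $(r,c_1,c_2)$,*

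*such that the following hold for all sufficiently small $\chi\neq0$, with $H_\chi=H_0+D_\chi$.*

*(i) The point $p$ is $\chi$-semistable if and only if $E_p$ is $H_\chi$-slope-semistable, if and only if $E_p$ is $\mathcal L$-twisted $H_\chi$-Gieseker-semistable.*

*(ii) The map $p\mapsto E_p$ induces a closed immersion $Z_\chi\hookrightarrow M((r,c_1,c_2)\otimes\mathcal L,H_\chi)$.*

*(iii) If $\chi$ is generic, the bundles $E_p$ with $p\in W^\chi$ are $H_\chi$-slope-stable, and $p\mapsto E_p$ is an isomorphism of schemes from $Z_\chi$ onto a union of connected components of $M(r,c_1,c_2,H_\chi)$.*

Since $Z_\chi$ depends only on the ray through $\chi$, smallness of $\chi$ loses nothing. Since a single family of bundles serves for all $\chi$, the birational maps and contractions among the $Z_\chi$ are those induced by changing the polarization.

**Corollary.** *Let $Z_1\dashrightarrow Z_2\dashrightarrow\cdots\dashrightarrow Z_k$ be any sequence of birational maps of projective varieties. Then there are a surface, invariants $(r,c_1,c_2)$, and polarizations $H_1,\dots,H_k$ lying in this order on a segment, such that $Z_i$ is a connected component of $M(r,c_1,c_2,H_i)$ consisting of stable vector bundles, and each given map sends a general bundle to itself.*

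For example, any finite run of the minimal model program, in any dimension, is a change of polarization on a surface.

The surface and the rank depend on the problem, and the moduli spaces may have further components. On a wall we claim only the closed immersion (ii). For King's moduli of modules over a directed algebra we obtain connected components on the walls as well, with one surface serving all dimension vectors (Theorem 4.3).

Earlier descriptions of the flips concern situations in which they are well behaved. In rank two, at suitable walls, they exchange projective bundles [Ellingsrud-Göttsche95], [Friedman-Qin95], and for large $c_2$ they have been related to the minimal model program [Yamada08]. The theorem of [MW97] was interpreted as Bridgeland wall-crossing in [Bertram-Martinez15], and higher dimensional versions appear in [GRT15]. In the direction of pathology, [Vakil06] realizes all singularity types on many moduli spaces, and [CHK21] constructs disconnected moduli spaces of stable bundles on surfaces. That birational maps arise from variation of GIT is due to [Włodarczyk00] and [Hu-Keel00].

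Our proof builds on two earlier constructions. One presents a single variety as a moduli space of quiver representations [Craw-Smith08], [Bergman-Proudfoot08], [Craw-Winn13]. The other is Orlov's realization of modules by vector bundles on a tower of projective bundles [Orlov15]. The main new steps are a quiver that sees all the quotients $Z_\chi$ at once, and a modification of Orlov's tower that puts all its line bundles on a common wall.

The paper is organized as follows. In §1 we turn a GIT problem into a problem about modules. The vertices of the quiver are the lattice points of a large zonotope, and King's parameter is a derivative of a box spline. In §2 we realize the module category as the category of iterated extensions of line bundles $L_i$ on a variety of large dimension. In §3 we blow up many fibers of a fibration in order to equalize the slopes of the $L_i$, and then cut down to a surface. In §4 we compare stability and moduli for modules and for bundles. §5 combines these results.

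## §1. From GIT Quotients to Modules

A *directed algebra* $A$ is the quotient of the path algebra of a finite acyclic quiver by an ideal contained in the arrow ideal. Modules are finite dimensional representations.

We recall the following from [King94]. Let $d$ be a dimension vector, and let $\theta$ be a rational function on the set of vertices with $\theta(d)=\sum\theta_id_i=0$. A module of dimension vector $d$ is *$\theta$-semistable* if $\theta(M')\ge0$ for all submodules $M'$. It is *$\theta$-stable* if the inequality is strict for nonzero proper submodules. These are the GIT notions for the action of $\prod GL(d_i)$ on the representation scheme $\operatorname{Rep}(d)$, and the quotient $\operatorname{Mod}(d,\theta)$ is projective. We write $\mathbf 1=(1,\dots,1)$.

**Theorem 1.1.** *After passing to a Veronese subring of $R$, there are a directed algebra $A$, a $T$-equivariant family $(M_p)_{p\in W}$ of modules of dimension vector $\mathbf 1$, and an injective linear map $\chi\mapsto\theta_\chi$ such that:*

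*(i) $p\in W^\chi$ if and only if $M_p$ is $\theta_\chi$-semistable;*

*(ii) the induced map $Z_\chi\to\operatorname{Mod}(\mathbf 1,\theta_\chi)$ is a closed immersion;*

*(iii) for generic $\chi$ it is also an open immersion, and $M_p$ is $\theta_\chi$-stable for all $p\in W^\chi$.*

We begin with a combinatorial lemma.

**Lemma 1.2.** *Let $s_1,\dots,s_\rho$ be a basis of $\mathbb Z^\rho$, let $C\subset\mathbb R^\rho$ be a nonempty bounded convex set, and put*
$$\Omega=C+\Big\{\sum t_js_j:0<t_j<2\Big\}.$$
*Consider the graph on $\Omega\cap\mathbb Z^\rho$ with edges $(u,u+s_j)$. This graph is connected. Any $1$-cochain on it, with values in an abelian group, that is trivial around all unit squares is a coboundary.*

*Proof of Lemma 1.2.* Use the $s_j$ as coordinates. For $z\in C$, the set
$$B(z)=\mathbb Z^\rho\cap(z+(0,2)^\rho)$$
is the vertex set of a unit cube, possibly of lower dimension. The sets $C_u=\{z\in C:u\in B(z)\}$ form a finite open cover of $C$ by convex sets. Their nerve is therefore contractible.

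Every edge $(u,u+s_j)$ of the graph is an edge of the nerve. Indeed, take $z\in C_u$ and $z'\in C_{u+s_j}$. Then $u_j-z_j\in(0,2)$ and $u_j-z'_j\in(-1,1)$. So some $z''$ on the segment $[z,z']$ has $u_j-z_j''\in(0,1)$, and it lies in both sets.

Conversely, if $(u,v)$ is an edge of the nerve, the smallest cube containing $u$ and $v$ lies in the graph. Thus the graph is connected. A cochain as in the statement extends to the nerve by summing along a path in that cube. The extension is a cocycle, since every simplex lies in some $B(z)$. Hence it is a coboundary. ∎

*Proof of Theorem 1.1.*

**Step 1: Choice of generators.**

For $p\in W$, let $\sigma(p)$ be the cone spanned by the degrees of the homogeneous functions not vanishing at $p$. There are finitely many such cones, and their faces are again such cones. We have $p\in W^\chi$ exactly when $\chi\in\sigma(p)$. Thus $\chi$ is generic exactly when it lies in the interior of every $\sigma(p)$ containing it, and in that case $W^\chi$ is constant near $\chi$.

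Every nonempty open cone contains a basis of $\mathbb Z^\rho$. So for each of the finitely many nonempty loci $W^\chi$ with $\chi$ generic, we may choose a basis $s_1,\dots,s_\rho$ with $W^{s_j}=W^\chi$ for all $j$. After passing to a Veronese subring, each $R_{s_j}$ has no common zero on $W^\chi$.

Choose homogeneous generators $x_1,\dots,x_n$ of $R$, of degrees $a_1,\dots,a_n$ in the given half-space, that include bases of all these spaces $R_{s_j}$. Allowing some $x_i$ to be zero, we may assume that the $a_i$ span $\mathbb R^\rho$. Then:

$(*)$ If $\chi$ is generic and $p\in W^\chi$, there are generators $y_1,\dots,y_\rho$ among the $x_i$ whose degrees form a basis of $\mathbb Z^\rho$, with $p\in\{y_1\cdots y_\rho\ne0\}\subset W^\chi$.

The *length* of a Laurent monomial in the $x_i$ is the sum of the absolute values of its exponents. Choose $\ell$ with two properties.

- The relations among the $x_i$ are generated by homogeneous polynomials whose monomials have length at most $\ell$.
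- For each $J\subset\{1,\dots,n\}$, the monoid of Laurent monomials of degree zero with negative exponents only in $J$ is generated in length at most $\ell$.

The second is possible by Gordan's lemma. Fix an even integer $k>2\ell$ with $k\ge4$.

**Step 2: The algebra.**

Let
$$\Omega=\Big\{\sum t_ja_j:0<t_j<k\Big\},$$
and define $\Omega_i$ in the same way but with $0<t_i<k-1$. Since $\Omega=\Omega_i+[0,1]a_i$, looking along lines parallel to $a_i$ gives $\Omega_i=\Omega\cap(\Omega-a_i)$. Let $\Pi$ and $\Pi_i$ be the sets of lattice points of $\Omega$ and $\Omega_i$.

Our quiver has vertex set $\Pi$ and, for each $i$ and each $u\in\Pi_i$, an arrow $u\to u+a_i$ labeled $x_i$. It is acyclic because the $a_i$ lie in an open half-space. Each path determines a monomial. Define $A$ by declaring a linear combination of parallel paths to be zero when the corresponding polynomial is zero in $R$. Let $M_p$ be the module in which every arrow labeled $x_i$ acts by $x_i(p)$. This family is $T$-equivariant, with $T$ acting at the vertex $u$ by the character $u$.

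Put $u_0=\frac k2\sum a_i\in\Pi$. Every walk from $u_0$ of at most $\ell$ steps $\pm a_i$ stays in $\Pi$.

**Step 3: The stability parameter.**

Let $f$ be the box spline of the list containing $k$ copies of each $a_i$. This is the density of the image of Lebesgue measure on $[0,1]^{kn}$ under the corresponding linear map. Let $g_i$ be the box spline obtained by omitting one copy of $a_i$. We use these standard properties [BHR93, Chapter I]:

- $g_i$ is continuous, and is positive exactly on $\Omega_i$;
- $g_i$ takes rational values on $\mathbb Z^\rho$, and $\sum_{u\in\mathbb Z^\rho}g_i(u)=1$;
- $f$ is of class $C^1$, and $\partial_{a_i}f(u)=g_i(u)-g_i(u-a_i)$.

Define $\theta_\chi(u)=-\partial_\chi f(u)$. This is linear in $\chi$. For any function $\varphi$ on $\Pi$ we have
$$\sum_{u\in\Pi}\theta_{a_i}(u)\varphi(u)=\sum_{u\in\Pi_i}g_i(u)\big(\varphi(u+a_i)-\varphi(u)\big).\tag{1}$$
Taking $\varphi$ constant or linear, and using that the $a_i$ span, gives
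$$\sum_u\theta_\chi(u)=0,\qquad\sum_u\theta_\chi(u)\,u=\chi.\tag{2}$$
In particular $\chi\mapsto\theta_\chi$ is injective.

**Step 4: Stability.**

A submodule of $M_p$ is a subset $S\subset\Pi$ closed under the arrows whose labels do not vanish at $p$. By (1), $\theta_{a_i}(S)\geq0$ whenever $x_i(p)\ne0$. Hence $M_p$ is $\theta_\chi$-semistable if $\chi\in\sigma(p)$.

If $\chi\notin\sigma(p)$, choose an integral linear form $\lambda$ that is nonnegative on $\sigma(p)$ and negative on $\chi$. The sets $S_j=\{u:\lambda(u)\ge j\}$ are submodules. By (2), $\sum_j\theta_\chi(S_j)=\lambda(\chi)<0$, so $M_p$ is unstable. This proves (i).

Suppose that $\chi$ is generic and $p\in W^\chi$. Then $\chi=\sum c_ia_i$, where the sum runs over all $i$ with $x_i(p)\ne0$, and every $c_i$ is positive. If $\theta_\chi(S)=0$, then (1) shows that the indicator function of $S$ is constant along all arrows with these labels. By $(*)$ and Lemma 1.2, $S$ is empty or equals $\Pi$. So $M_p$ is stable.

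**Step 5: The closed immersion.**

Write $\chi=\sum_{i\in J}c_ia_i$ with positive rational $c_i$. Let $x_{u,i}$ be the coordinate of $\operatorname{Rep}(\mathbf 1)$ belonging to the arrow labeled $x_i$ at $u$. For sufficiently divisible $e$, the monomial
$$F=\prod_{i\in J}\prod_{u\in\Pi_i}x_{u,i}^{\,ec_ig_i(u)}$$
is a semi-invariant of weight $e\theta_\chi$, by (1). It pulls back to $\prod_{i\in J}x_i^{ec_i}$.

Thus $F\neq0$ defines an affine open subset of $\operatorname{Mod}(\mathbf 1,\theta_\chi)$, whose preimage in $Z_\chi$ is
$$\operatorname{Spec}R[x_i^{-1}:i\in J]_0.$$
As $J$ and the $c_i$ vary, these preimages cover $Z_\chi$. The displayed ring is generated by Laurent monomials of degree zero and length at most $\ell$. Each of them is traced by a closed walk from $u_0$ in which only arrows with labels in $J$ are traversed backwards. Such a walk defines an invariant regular function on $\{F\ne0\}$.

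The map on coordinate rings is therefore surjective. So $Z_\chi\to\operatorname{Mod}(\mathbf 1,\theta_\chi)$ is an immersion, and it is closed because $Z_\chi$ is projective. This proves (ii).

**Step 6: Openness.**

Let $\chi$ be generic, and let $y_1,\dots,y_\rho$ be as in $(*)$, with degrees $s_j$. Let $U\subset\operatorname{Rep}(\mathbf 1)$ be the open subscheme on which all arrows labeled by the $y_j$ are invertible. Consider a point of $U$ with values in any $\mathbb C$-algebra.

The relations $y_iy_j=y_jy_i$ and Lemma 1.2 allow us to rescale the bases at the vertices so that all these arrows become $1$. The rescaling is unique up to a common factor. The relations $x_iy_j=y_jx_i$ then give
$$x_{u,i}=x_{u+s_j,i}\qquad\text{whenever }u,\ u+s_j\in\Pi_i.$$
Lemma 1.2 applies to $\Omega_i$ as well, so $x_{u,i}$ is independent of $u$. These common values satisfy the defining relations of $R$, because each relation is imposed on paths starting at $u_0$. We conclude that
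$$U\cong(\mathbb G_m^\Pi/\mathbb G_m)\times\operatorname{Spec}R/(y_1-1,\dots,y_\rho-1).$$

The last factor is $\{y_1\cdots y_\rho\ne0\}/T\subset Z_\chi$. By Step 4, $U$ consists of stable modules, so this factor maps isomorphically onto an open subscheme of $\operatorname{Mod}(\mathbf 1,\theta_\chi)$. By $(*)$ such charts cover $Z_\chi$. Together with (ii), this proves (iii). ∎

## §2. Modules as Extensions of Line Bundles, after Orlov

In §§2–4, $A$ is any directed algebra. We number its vertices $1,\dots,n$ so that all arrows decrease the index, and we assume $n\ge2$. Let $S_i$ be the simple module at $i$, and let $P_i$ be its projective cover. For a set $J$ of vertices, $\operatorname{mod}_J$ is the category of modules supported on $J$.

**Definition 2.1.** A *realization* of $\operatorname{mod}_J$ on a nonsingular projective variety $Y$ is an exact $\mathbb C$-linear functor $\Phi:\operatorname{mod}_J\to\operatorname{Coh}(Y)$ that is bijective on $\operatorname{Hom}$ and $\operatorname{Ext}^1$ and sends each $S_i$ to a line bundle $L_i$.

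A realization identifies $\operatorname{mod}_J$ with the category of all iterated extensions of the $L_i$. Its pullback under a morphism $\pi$ with $R\pi_*\mathcal O=\mathcal O$ is again a realization.

**Lemma 2.2.** *Let $J=J_-\sqcup J_+$, with every element of $J_-$ smaller than every element of $J_+$. Let $\Phi_\pm$ be realizations of $\operatorname{mod}_{J_\pm}$ on $Y$. Suppose that for all $M_\pm\in\operatorname{mod}_{J_\pm}$,*
$$\operatorname{Hom}(\Phi_-M_-,\Phi_+M_+)=\operatorname{Ext}^1(\Phi_-M_-,\Phi_+M_+)=\operatorname{Hom}(\Phi_+M_+,\Phi_-M_-)=0,$$
*and that there is a natural isomorphism*
$$\operatorname{Ext}^1_Y(\Phi_+M_+,\Phi_-M_-)\cong\operatorname{Ext}^1_A(M_+,M_-).$$
*Then $\Phi_-$ and $\Phi_+$ extend to a realization of $\operatorname{mod}_J$.*

*Proof of Lemma 2.2.* Every $M\in\operatorname{mod}_J$ lies in a canonical sequence $0\to M_-\to M\to M_+\to0$. This identifies $\operatorname{mod}_J$ with the category of triples $(M_-,M_+,e)$ with $e\in\operatorname{Ext}^1(M_+,M_-)$, where morphisms are pairs of maps compatible with the extension classes.

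By the two vanishing statements for $\operatorname{Hom}$, the category of sheaves that are extensions of some $\Phi_+M_+$ by some $\Phi_-M_-$ has the same description. We obtain a fully faithful functor, which is exact by the $3\times3$ lemma. The vanishing of $\operatorname{Ext}^1$ allows us to interchange the two middle factors in an extension of two such sheaves. So the image is closed under extensions, and the functor is bijective on $\operatorname{Ext}^1$. ∎

The tower in the next proof is a version of the one in [Orlov15]. We need two further properties of it.

**Proposition 2.3.** *There is a realization of $\operatorname{mod}A$ on a nonsingular projective rational variety $Y$ of dimension $c+2$, with $c\ge2$, such that:*

*(a) some ample class $\alpha_0$ satisfies $\alpha_0^{c+1}\cdot(L_{k+1}-L_k)<0$ for $1\le k<n$;*

*(b) there is a surjective morphism $g:Y\to\mathbb P^c$ whose general fiber $F$ is a nonsingular connected surface with*
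$$H^0(F,L_j\otimes L_i^{-1})=H^1(F,L_j\otimes L_i^{-1})=0\qquad(j<i).$$

*Proof of Proposition 2.3.* Start with $Y_0=\mathbb P^2$. Suppose that $\Phi$ realizes $\operatorname{mod}_{\{1,\dots,i-1\}}$ on a rational variety $Y_{i-1}$ of dimension at least $2$. Put $\mathcal R=\Phi(\operatorname{rad}P_i)$.

Choose a line bundle $N$ such that $\mathcal R^\vee\otimes N$ is globally generated and $N\otimes L_j^{-1}$ is ample for all $j<i$. There is an exact sequence of vector bundles
$$0\to\mathcal R\to N^{\oplus t}\to\mathcal Q\to0,$$
and we may arrange that $\operatorname{rk}\mathcal Q=b_i+1>\dim Y_{i-1}$. Let $\pi:Y_i\to Y_{i-1}$ be the bundle of lines in $\mathcal Q$, with tautological line bundle $L_i$. Then $R\pi_*L_i=0$ and $R\pi_*L_i^{-1}=\mathcal Q^\vee$.

Let $M$ be supported on vertices smaller than $i$. Kodaira vanishing gives $\operatorname{Hom}(N,\Phi M)=\operatorname{Ext}^1(N,\Phi M)=0$. Hence $\operatorname{Hom}(L_i,\pi^*\Phi M)=0$, and
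$$\operatorname{Ext}^1(L_i,\pi^*\Phi M)=\operatorname{Ext}^1(\mathcal Q,\Phi M)=\operatorname{Hom}_A(\operatorname{rad}P_i,M)=\operatorname{Ext}^1_A(S_i,M)$$
naturally in $M$. Also $\operatorname{Ext}^1(L_i,L_i)=H^1(\mathcal O)=0$. Lemma 2.2 therefore extends $\pi^*\Phi$ to the vertex $i$. This constructs a realization on $Y_n$.

We check (a) on $Y_n$ by induction. Let $\beta$ be a suitable ample class on $Y_{i-1}$. For small $\varepsilon>0$ the class $\pi^*\beta-\varepsilon L_i$ is ample. With respect to it, the degree of $L_j$, for $j<i$, is
$$C\varepsilon^{b_i}\deg_\beta L_j+O(\varepsilon^{b_i+1}),$$
while the degree of $L_i$ is $-C'\varepsilon^{b_i-1}+O(\varepsilon^{b_i})$. Here $C$ and $C'$ are positive constants. So the degrees are strictly decreasing in the index for small $\varepsilon$.

For (b), note that $\mathcal Q\otimes N^{-1}$ is globally generated, of rank greater than $\dim Y_{i-1}$. A choice of $b_i+1$ general sections gives a birational map $Y_{i-1}\times\mathbb P^{b_i}\dashrightarrow Y_i$. A general point of $\mathbb P^{b_i}$ gives a nowhere vanishing map $N\to\mathcal Q$. This is a section of $\pi$ along which $L_i\cong N$.

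Composing, we obtain a birational map $\mathbb P^2\times\prod\mathbb P^{b_i}\dashrightarrow Y_n$. It embeds a general plane $\mathbb P^2\times\{z\}$, and $L_i\otimes L_j^{-1}$ is ample on that plane for $j<i$.

Put $c=\sum b_i$ and identify $\prod\mathbb P^{b_i}$ birationally with $\mathbb P^c$. Let $Y\to Y_n$ be a nonsingular projective resolution of the resulting rational map to $\mathbb P^c$. A general fiber $F$ maps birationally onto one of the planes above. This proves (b), since negative line bundles on $\mathbb P^2$ have no $H^0$ or $H^1$. The realization pulls back to $Y$. Property (a) holds for any ample class sufficiently close to the pullback of the one on $Y_n$. ∎

## §3. Construction of the Surface

The slopes in Proposition 2.3 are far from equal, so the realization does not yet lie on a wall. The following theorem corrects this without changing the category.

**Theorem 3.1.** *There is a realization of $\operatorname{mod}A$ on a simply connected nonsingular projective surface $X$ with $K_X$ ample, together with a polarization $H_0$, such that*
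$$L_1\cdot H_0=\cdots=L_n\cdot H_0$$
*and the classes $L_{k+1}-L_k$ are linearly independent in $N^1(X)_{\mathbb Q}$.*

*Proof of Theorem 3.1.* Take $Y,g,\alpha_0$ from Proposition 2.3. Put $D_k=L_{k+1}-L_k$, and let $h$ be the hyperplane class of $\mathbb P^c$. Fix $\eta>0$ so small that $\alpha_0-\eta g^*h$ is ample and
$$(c+1)\,\eta^c\,|\alpha_0\cdot D_k\cdot F|<|\alpha_0^{c+1}\cdot D_k|\qquad(1\le k<n).\tag{3}$$

**Step 1: Twisting along fibers.**

Let $s$ be a large multiple of $n-1$. Let $\Gamma\subset\mathbb P^c$ be a general complete intersection of $c$ hypersurfaces of degree $s$. Divide $\Gamma$ into sets $\Gamma_1,\dots,\Gamma_{n-1}$, each with $\nu=s^c/(n-1)$ points.

Let $\tilde Y$ be the blow-up of $Y$ along $g^{-1}(\Gamma)$, and let $\Delta_k$ be the exceptional divisor over $\Gamma_k$. Since $g$ is smooth over $\Gamma$,
$$\tilde Y=Y\times_{\mathbb P^c}\operatorname{Bl}_\Gamma\mathbb P^c.$$
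We claim that $\operatorname{mod}A$ has a realization on $\tilde Y$ with line bundles
$$\tilde L_i=L_i\otimes\mathcal O(\Delta_1+\cdots+\Delta_{i-1}).$$

Blow up the disjoint loci $B_k=g^{-1}(\Gamma_k)$ one at a time. At the $k$-th step, denote the blow-up by $b$ and the current realization by $\Phi$. Put
$$\Phi_-=b^*\Phi\ \text{ on the vertices }\le k,\qquad\Phi_+=b^*\Phi\otimes\mathcal O(\Delta_k)\ \text{ on the vertices }>k.$$
Since $c\ge2$, we have $Rb_*\mathcal O(\Delta_k)=\mathcal O$. Therefore $\operatorname{Hom}$ and $\operatorname{Ext}^1$ from $\Phi_-M_-$ to $\Phi_+M_+$ equal those from $M_-$ to $M_+$, which vanish.

In the other direction, let $\mathcal H=\mathcal Hom(\Phi M_+,\Phi M_-)$. Since $Rb_*\mathcal O(-\Delta_k)=\mathcal I_{B_k}$,
$$\operatorname{Ext}^q(\Phi_+M_+,\Phi_-M_-)=H^q(\mathcal I_{B_k}\otimes\mathcal H).$$
The bundle $\mathcal H|_{B_k}$ is filtered by line bundles $L_j\otimes L_i^{-1}$ with $j\le k<i$. By Proposition 2.3(b) it has no $H^0$ or $H^1$. So for $q\le1$ the displayed group is naturally $H^q(\mathcal H)=\operatorname{Ext}_A^q(M_+,M_-)$. Lemma 2.2 applies and proves the claim.

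The new differences
$$\tilde L_{k+1}-\tilde L_k=D_k+\Delta_k$$
are linearly independent. Let $V$ be their span.

**Step 2: A cube of ample classes.**

For $\varepsilon\in[0,\eta/s]^{n-1}$, put
$$\alpha(\varepsilon)=\alpha_0-\sum\varepsilon_k\Delta_k.$$
We show that $\alpha(\varepsilon)$ is ample in the interior of the cube.

On $\operatorname{Bl}_\Gamma\mathbb P^c$ the class $sh-\sum\Delta_k$ is base point free. It remains nef when some of the $\Delta_k$ are omitted from the sum: curves inside the omitted divisors get degree zero, and the degrees of other curves do not decrease. By convexity, $\eta h-\sum\varepsilon_k\Delta_k$ is nef on the whole cube. It is ample for small positive $\varepsilon$, hence throughout the interior. Adding the ample class $\alpha_0-\eta g^*h$ of $Y$ gives an ample class on $\tilde Y\subset Y\times\operatorname{Bl}_\Gamma\mathbb P^c$.

**Step 3: Equalizing the slopes.**

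The divisor $\Delta_k$ is a disjoint union of $\nu$ varieties $F\times\mathbb P^{c-1}$ with normal bundle $\mathcal O(-1)$. Hence
$$\alpha(\varepsilon)^{c+1}\cdot D_k=\alpha_0^{c+1}\cdot D_k-(c+1)(\alpha_0\cdot D_k\cdot F)\,\nu\sum_l\varepsilon_l^c,\tag{4}$$
$$\alpha(\varepsilon)^{c+1}\cdot\Delta_k=\binom{c+1}{2}(\alpha_0^2\cdot F)\,\nu\,\varepsilon_k^{c-1}.\tag{5}$$

On the cube we have $\nu\sum\varepsilon_l^c\le\eta^c$. By (3), the number (4) therefore lies strictly between $2\alpha_0^{c+1}\cdot D_k$ and $0$. These bounds do not depend on $s$.

The number (5) vanishes when $\varepsilon_k=0$. When $\varepsilon_k=\eta/s$, we have $\nu\varepsilon_k^{c-1}=s\eta^{c-1}/(n-1)$, so (5) tends to infinity with $s$.

Thus for large $s$ the continuous function $\alpha(\varepsilon)^{c+1}\cdot(D_k+\Delta_k)$ is negative on the face $\varepsilon_k=0$ and positive on the opposite face, for every $k$. By the Poincaré–Miranda theorem these $n-1$ functions have a common zero, necessarily in the interior. We obtain a real ample class $\alpha$ with $\alpha^{c+1}\cdot V=0$.

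By the Hodge index theorem, the form $(v,w)\mapsto\alpha^c\cdot v\cdot w$ is negative definite on $V$. So for a rational ample class $a$ close to $\alpha$, there is a unique rational $v\in V$ with
$$(a+v)\cdot a^c\cdot V=0.$$
As $a$ tends to $\alpha$, $v$ tends to zero. We may therefore choose $a$ so that $H_0=a+v$ is ample.

**Step 4: Cutting down.**

Cut $\tilde Y$ successively by $c$ general divisors in large multiples of $a$. At each step the ambient variety has dimension at least $3$. By Serre duality and Serre vanishing, we can choose the divisor $D$ so that
$$H^q(\tilde L_j\otimes\tilde L_i^{-1}(-D))=0\qquad\text{for all }i,j\text{ and all }q\le2.$$
By filtering, the same vanishing holds for $\mathcal Hom(\Phi M,\Phi M')(-D)$, for all modules $M$ and $M'$. So restriction to $D$ preserves $\operatorname{Hom}$ and $\operatorname{Ext}^1$, and gives a realization on $D$.

The final surface $X$ is simply connected by the Lefschetz theorem, because $\tilde Y$ is rational. Its canonical class is ample if the multiples are large. Its class is a multiple of $a^c$, so $H_0\cdot V=0$ on $X$ and the intersection form of $X$ is negative definite on $V$. In particular $V$ injects into $N^1(X)_{\mathbb Q}$. ∎

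## §4. Stability and Moduli Spaces

We keep $X,\Phi,L_i,H_0$ as in Theorem 3.1. Let $V\subset N^1(X)_{\mathbb Q}$ be the negative definite span of the classes $L_i-L_j$.

Recall from [MW97] that a torsion-free sheaf $E$ is *$\mathcal L$-twisted $H$-Gieseker-semistable* if, for all nonzero $F\subset E$,
$$\frac{\chi(F\otimes\mathcal L\otimes H^m)}{\operatorname{rk}F}\le\frac{\chi(E\otimes\mathcal L\otimes H^m)}{\operatorname{rk}E}\qquad(m\gg0).$$
Here the Euler characteristics are computed formally by Riemann–Roch. The stack of such sheaves with fixed invariants has a projective good moduli space $M((r,c_1,c_2)\otimes\mathcal L,H)$, constructed by GIT, whose points are the S-equivalence classes [MW97], [Yoshioka03].

The inequality compares first the slopes $\mu_H(F)$, and then the numbers $\chi(F\otimes\mathcal L)/\operatorname{rk}F$. We have
$$\chi(L_i\otimes\mathcal L)-\chi(L_j\otimes\mathcal L)=\chi(L_i)-\chi(L_j)+(L_i-L_j)\cdot\mathcal L.$$
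So there is a unique $\mathcal L\in V$ for which $\chi(L_i\otimes\mathcal L)$ is independent of $i$. We fix this twist.

Let $d\ne0$ be a dimension vector. Let $(r,c_1,c_2)$ be the invariants of $\bigoplus L_i^{\oplus d_i}$. For a polarization $H$, put
$$\theta^H_i=\frac{c_1\cdot H}{r}-L_i\cdot H.$$
Then $\theta^H(d)=0$. For a nonzero submodule $M'$ of a module $M$ of dimension vector $d$,
$$\theta^H(M')=\operatorname{rk}(\Phi M')\big(\mu_H(\Phi M)-\mu_H(\Phi M')\big).\tag{6}$$
Since $V$ is nondegenerate of dimension $n-1$, the linear map
$$V\to\{\theta:\theta(d)=0\},\qquad D\mapsto\theta^{H_0+D}\tag{7}$$
is an isomorphism.

**Lemma 4.1.** *Let $F\subset\Phi M$ be a nonzero saturated subsheaf. Then $\mu_{H_0}(F)\le\mu_{H_0}(\Phi M)$. If equality holds, then $F=\Phi M'$ for a submodule $M'\subset M$.*

*Proof of Lemma 4.1.* The inequality holds because $\Phi M$ is an iterated extension of line bundles of equal slope. For the second assertion we use induction on the length of $M$. Choose a simple submodule $S_i\subset M$.

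Suppose $F\cap L_i\ne0$. Then $L_i\subset F$, since $F$ is saturated. We conclude by applying the induction hypothesis to $F/L_i\subset\Phi(M/S_i)$.

Suppose $F\cap L_i=0$. Then $F$ embeds in $\Phi(M/S_i)$. Its saturation $F'$ there has the same slope as $F$, so $F\to F'$ is an isomorphism in codimension one. Both sheaves are reflexive, so $F\cong F'$. By induction $F\cong\Phi M''$ for some module $M''$. Since $\Phi$ is exact and fully faithful, the inclusion $F\subset\Phi M$ comes from an inclusion of modules. ∎

**Proposition 4.2.** *There is a neighborhood $\mathcal U$ of $H_0$ in the ample cone, depending only on $r$, with the following property. For $H\in\mathcal U$ and any nonzero module $M$ of length at most $r$, the conditions below are equivalent, where $\theta^H$ is formed from the dimension vector of $M$:*

*(a) $M$ is $\theta^H$-semistable;*

*(b) $\Phi M$ is $H$-slope-semistable;*

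*(c) $\Phi M$ is $\mathcal L$-twisted $H$-Gieseker-semistable.*

*The same holds with "stable" in place of "semistable".*

*Proof of Proposition 4.2.* Let $E=\Phi M$, and let $F\subset E$ be a nonzero saturated subsheaf that does not come from a submodule. Choose a positive integer $e$ with $eH_0$ integral. By Lemma 4.1,
$$\mu_{H_0}(F)-\mu_{H_0}(E)\le-\frac1{er^2}.$$

Let $H_1$ range over a fixed compact neighborhood of $H_0$ in the real ample cone. Intersecting $F$ with the filtration of $E$ by line bundles gives $\mu_{H_1}(F)\le\max_iL_i\cdot H_1$. Hence
$$\mu_{H_1}(F)-\mu_{H_1}(E)\le b,$$
with $b$ independent of $M$, $F$ and $H_1$. Fix $t\in(0,1)$ with $tb<(1-t)/(er^2)$, and let $\mathcal U$ consist of the polarizations $(1-t)H_0+tH_1$. Then $\mu_H(F)<\mu_H(E)$ for all $H\in\mathcal U$.

Thus (b) and (c) need only be tested on subsheaves $\Phi M'$. For all of these the number $\chi(\Phi M'\otimes\mathcal L)/\operatorname{rk}\Phi M'$ is the same, by the choice of $\mathcal L$. The equivalences now follow from (6). ∎

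**Theorem 4.3.** *For every nonzero dimension vector $d$ and every $H\in\mathcal U$, the functor $\Phi$ induces an open and closed immersion*
$$\operatorname{Mod}(d,\theta^H)\hookrightarrow M((r,c_1,c_2)\otimes\mathcal L,H).$$
*Up to a positive factor, every $\theta$ with $\theta(d)=0$ is of the form $\theta^H$ with $H\in\mathcal U$.*

*Proof of Theorem 4.3.* The last assertion follows from (7).

The bundle $\mathcal P=\Phi(A)$ is a right $A$-module. Exactness gives $\Phi\cong\mathcal P\otimes_A-$ and shows that $\mathcal P$ is flat over $A$. Let $\mathcal M=\bigoplus\mathcal M_i$ be a family of modules over a scheme $S$. Then $\mathcal P\otimes_A\mathcal M$ has a filtration with quotients $L_i\boxtimes\mathcal M_i$, so it is a vector bundle on $X\times S$. This defines a morphism $\iota$ from the stack of modules of dimension vector $d$ to the stack of sheaves on $X$.

We claim that $\iota$ is an open immersion. Let $\Lambda$ be an Artinian local $\mathbb C$-algebra. A family over $\Lambda$ is an object with a flat $\Lambda$-action, so $\iota$ is fully faithful on $\Lambda$-points.

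Next let $\mathcal E$ be any deformation of $\Phi M$ over $\Lambda$. As a sheaf on $X$, it is an iterated extension of $\dim\Lambda$ copies of $\Phi M$. Hence $\mathcal E=\Phi\mathcal M$ for some module $\mathcal M$. By full faithfulness $\Lambda$ acts on $\mathcal M$, and by exactness $\mathcal M\otimes_\Lambda\mathbb C=M$. Since
$$\dim\mathcal M=\dim\Lambda\cdot\dim M,$$
the module $\mathcal M$ is free over $\Lambda$. So every deformation of $\Phi M$ comes from a deformation of $M$. Both stacks are locally of finite type over $\mathbb C$. It follows that $\iota$ is an étale monomorphism, which proves the claim.

By Proposition 4.2, the stack of $\theta^H$-semistable modules is now an open substack of the stack of twisted semistable sheaves. It is also a union of S-equivalence classes. Indeed, the stable factors of $\Phi M$ are the images of the stable factors of $M$, and every iterated extension of these lies in the image of $\Phi$.

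A saturated open substack is the preimage of an open subscheme of the good moduli space, and that subscheme is its good moduli space. So $\operatorname{Mod}(d,\theta^H)$ is an open subscheme of $M((r,c_1,c_2)\otimes\mathcal L,H)$. It is closed because it is projective. ∎

## §5. Construction of Prescribed Flips

**Theorem 5.1 = Main Theorem.** *Every GIT problem is realized, as in (i)–(iii) of §0, by varying the polarization on a simply connected surface with ample canonical class.*

*Proof of Theorem 5.1.* Take $A$, $M_p$ and $\theta_\chi$ from Theorem 1.1. Apply Theorem 3.1 to $A$, and put $E_p=\Phi M_p$. By (7), there is a unique $D_\chi\in V$ with $\theta^{H_0+D_\chi}=\theta_\chi$, and $\chi\mapsto D_\chi$ is linear and injective.

For small $\chi$ we have $H_\chi\in\mathcal U$. Then (i) follows from Theorem 1.1(i) and Proposition 4.2, and (ii) follows from Theorem 1.1(ii) and Theorem 4.3.

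If $\chi$ is generic, Theorem 1.1(iii), Proposition 4.2 and Theorem 4.3 identify $Z_\chi$ with an open subscheme of the moduli space of $H_\chi$-slope-stable bundles. The latter is also open in the untwisted space $M(r,c_1,c_2,H_\chi)$. Since $Z_\chi$ is projective, it is open and closed there. This proves (iii). ∎

**Corollary 5.2.** *Let $Z$ be a Mori dream space. Then all $\mathbb Q$-factorial birational contractions of $Z$, including all its small $\mathbb Q$-factorial modifications, are connected components of moduli spaces of stable bundles with the same invariants on one surface. The birational maps among them are induced by change of polarization.*

*Proof of Corollary 5.2.* Apply Theorem 5.1 to a Cox ring of $Z$. By [Hu-Keel00], these varieties are the nonempty quotients $Z_\chi$ for generic $\chi$. ∎

*Proof of the Corollary in §0.* We construct a GIT problem with $\rho=2$ having the $Z_i$ among its quotients, in the given order.

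Use the given maps to identify a nonempty affine open set $U_0$ in all the $Z_i$. For each $i$, choose a nonempty open set $U_i\subset U_0$ that is the nonvanishing locus of a section of an ample line bundle on $Z_i$. Choose a nonempty principal open subset $U$ of $U_0$ contained in every $U_i$. Then $U$ is principal in each $U_i$. Hence $U=\{\sigma_i\ne0\}$ for a section $\sigma_i$ of a very ample line bundle $\mathcal O_{Z_i}(1)$. Put
$$V_i=\sigma_i^{-1}H^0(\mathcal O_{Z_i}(1))\subset\mathcal O(U).$$
The space $V_i$ contains $1$ and generates $\mathcal O(U)$, and $Z_i=\operatorname{Proj}\bigoplus_mV_i^m$. Choose $e$ with $V_j\subset V_i^e$ for all $i,j$.

Fix an integer $\tau>2e$, and put
$$q_i=(\tau^i,\tau^{-i}),\qquad\lambda_i(x,y)=\tfrac12(\tau^{-i}x+\tau^iy).$$
Then $\lambda_i(q_i)=1$, and $\lambda_j(q_i)>e$ for $j\ne i$. Choose distinct rational points $a_i,b_i$ on the line $\lambda_i=1$, so close to $q_i$ that they lie in the positive quadrant and satisfy these same inequalities. We may also assume that the cones $\langle a_i,b_i\rangle$ meet only at the origin and occur in the same order as the $q_i$.

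Let $R$ be the graded algebra generated by the spaces $V_it^{a_i}$ and $V_it^{b_i}$, inside the group algebra over $\mathcal O(U)$ of the lattice spanned by all the $a_i,b_i$. For every $i$, each generator of degree $w$ lies in $V_i^{\lfloor\lambda_i(w)\rfloor}t^w$. Therefore
$$R_\chi\subset V_i^{\lfloor\lambda_i(\chi)\rfloor}t^\chi,$$
with equality for $\chi\in\mathbb Na_i+\mathbb Nb_i$. So $Z_\chi=Z_i$ for all $\chi$ in the cone $\langle a_i,b_i\rangle$, compatibly with the given identification of function fields.

Choose small generic $\chi_i$ in these cones, all lying on one line, and apply Theorem 5.1. Since $W$ is irreducible, a general $E_p$ is stable for all the $H_{\chi_i}$. The points it defines in the $Z_i$ correspond under the given birational maps. ∎

For a single wall, Theorem 4.3 also allows us to prescribe the middle space and both morphisms exactly, in bounded rank.

**Theorem 5.3.** *Let $Z_-\xrightarrow{\psi_-}Z_0\xleftarrow{\psi_+}Z_+$ be any morphisms of projective schemes. Then there are a surface and a wall for sheaves of rank $6$ on it such that this diagram is the restriction of the wall-crossing diagram of twisted moduli spaces to unions of connected components.*

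*Proof of Theorem 5.3.* Choose a projective embedding of $Z_0$, with coordinates $x$, in which it is cut out by quadrics. Embed $Z_\pm$ by $\psi_\pm^*\mathcal O(1)\otimes B_\pm$, with $B_\pm$ sufficiently ample, and call the coordinates $y^\pm$. The graph of $\psi_\pm$ is then cut out by quadrics in $y^\pm$ together with the bilinear equations
$$x_i\,y^\pm(x_jb)=x_j\,y^\pm(x_ib)\qquad(b\in H^0(B_\pm)).$$
Here $y^\pm(x_ib)$ is the linear form corresponding to the section $x_ib$.

Take the quiver with the following groups of arrows, one arrow for each indicated coordinate:
$$1\xrightarrow{x}2\xrightarrow{x}3\xrightarrow{x}4,\qquad2\xrightarrow{y^+}u\xrightarrow{y^+,\,y^-}v\xrightarrow{y^-}3.$$
Impose these relations on paths of length two:

- on paths of types $xx$, $y^+y^+$ and $y^-y^-$, commutativity and the quadrics of $Z_0$, $Z_+$ and $Z_-$ respectively;
- on $1\to2\to u$ and on $v\to3\to4$, the bilinear equations of $\psi_+$ and $\psi_-$ respectively;
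- every path containing both a $y^+$ and a $y^-$ is zero.

Take $d=\mathbf 1$ and
$$\theta_t=[4]-[1]+t\big([u]+[v]-[2]-[3]\big),\qquad|t|<1.$$

Let $t>0$. Semistability forces the groups of arrows $1\to2$, $3\to4$, $2\to u$ and $u\to v$ to be nonzero. The relations then force all arrows $y^-$ to vanish, also in families. The group $2\to3$ is nonzero, since otherwise $\{1,2,u,v\}$ would be a submodule with $\theta_t=t-1<0$. Conversely, every module with this pattern of nonzero arrows is stable. The remaining relations identify $\operatorname{Mod}(\mathbf 1,\theta_t)$ with the graph of $\psi_+$, that is, with $Z_+$.

For $t<0$, the same argument with all arrows reversed gives $Z_-$.

For $t=0$, the ring of semi-invariants is generated by the paths from $1$ to $4$. Those passing through $u$ and $v$ vanish. So $\operatorname{Mod}(\mathbf 1,\theta_0)$ is the moduli space of the chain $1\to2\to3\to4$ with its relations, which is $Z_0$. Both morphisms to it record the point $x$, so they are $\psi_\pm$. Theorem 4.3 transfers the diagram to bundles of rank $6$ on a surface. ∎

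## §6. References

[Bergman-Proudfoot08] A. Bergman, N. Proudfoot, *Moduli spaces for Bondal quivers*, arXiv:math/0512166.

[Bertram-Martinez15] A. Bertram, C. Martinez, *Change of polarization for moduli of sheaves on surfaces as Bridgeland wall-crossing*, arXiv:1505.07091.

[BHR93] C. de Boor, K. Höllig, S. Riemenschneider, *Box Splines*, Applied Mathematical Sciences 98, Springer (1993).

[CHK21] I. Coskun, J. Huizenga, J. Kopper, *Disconnected moduli spaces of stable bundles on surfaces*, arXiv:2105.04997.

[Craw-Smith08] A. Craw, G. G. Smith, *Projective toric varieties as fine moduli spaces of quiver representations*, arXiv:math/0608183.

[Craw-Winn13] A. Craw, D. Winn, *Mori Dream Spaces as fine moduli of quiver representations*, arXiv:1104.2490.

[Ellingsrud-Göttsche95] G. Ellingsrud, L. Göttsche, *Variation of moduli spaces and Donaldson invariants under change of polarization*, J. Reine Angew. Math. 467 (1995), 1–49.

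[Friedman-Qin95] R. Friedman, Z. Qin, *Flips of moduli spaces and transition formulas for Donaldson polynomial invariants of rational surfaces*, Comm. Anal. Geom. 3 (1995), 11–83.

[GRT15] D. Greb, J. Ross, M. Toma, *Semi-continuity of stability for sheaves and variation of Gieseker moduli spaces*, arXiv:1501.04440.

[Hu-Keel00] Y. Hu, S. Keel, *Mori dream spaces and GIT*, Michigan Math. J. 48 (2000), 331–348.

[King94] A. King, *Moduli of representations of finite dimensional algebras*, Quart. J. Math. Oxford 45 (1994), 515–530.

[MW97] K. Matsuki, R. Wentworth, *Mumford–Thaddeus principle on the moduli space of vector bundles on an algebraic surface*, Internat. J. Math. 8 (1997), 97–148; arXiv:alg-geom/9410016.

[Orlov15] D. Orlov, *Geometric realizations of quiver algebras*, arXiv:1503.03174.

[Vakil06] R. Vakil, *Murphy's law in algebraic geometry: badly-behaved deformation spaces*, Invent. Math. 164 (2006), 569–590.

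[Włodarczyk00] J. Włodarczyk, *Birational cobordisms and factorization of birational maps*, J. Algebraic Geom. 9 (2000), 425–449.

[Yamada08] K. Yamada, *Flips and variation of moduli schemes of sheaves on a surface*, arXiv:0811.3522.

[Yoshioka03] K. Yoshioka, *Twisted stability and Fourier–Mukai transform II*, Manuscripta Math. 110 (2003), 433–465.
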